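\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{{\bf Determining equations and reduction for stochastic differential equations driven by arbitrary semimartingales}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Necessary and sufficient determining equations are obtained for the weak symmetries of a geometrical SDE, with no assumption on the characteristics of the driving semimartingale. They consist of a non-local equation on a closed set of jumps and, at each point, finitely many linear differential equations of order at most two. The symmetries form a Lie algebra. Reduction and reconstruction are proved at generic points for every Lie algebra of symmetries, regular or not and of any dimension, and local triangular forms are characterized by solvable structures. Examples show that the remaining restrictions in the determining equations and in the reduction theorem are needed.
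\end{abstract}

\section{Introduction}

Lie's method for differential equations rests on two facts (see \cite{Olver}). Infinitesimal symmetries are exactly the solutions of a linear system, the determining equations, and a solvable algebra of symmetries replaces part of the equation by quadratures. For stochastic differential equations (SDEs) driven by Brownian motion both facts are well understood \cite{DMU1,DMU2,GL}. Recent developments, which add changes of measure, remain in that setting \cite{DMU3,Deho}. Reduction of diffusion generators is studied in \cite{Zung}, and reduction by proper actions of strong symmetries, for continuous noises, in \cite{LO}. Determining equations for Wiener and Poisson noises were proposed in \cite{NF}.

The theory for general c\`adl\`ag noises is due to Albeverio, De Vecchi, Morando and Ugolini \cite{ADMU}. There an SDE is a map $\Psi:M\times N\to M$, the noise $Z$ lives on a Lie group $N$, and an infinitesimal transformation $V=(Y,C,\tau)$ acts on the state, the noise and the time. Their two main results are the following.

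The first \cite[Theorem 5.13]{ADMU} says that $V$ is a symmetry if
\begin{equation}\label{DV}
\D_V(x,z):=Y(\Psi(x,z))-\big(Y^j(x)\partial_{x^j}+C^k(x)K_k+\tau(x)H\big)\Psi(x,z)
\end{equation}
vanishes on $M\times N$. Here $K_k$ and $H$ generate the gauge and time actions on $N$. The converse is proved when the compensator of the jumps of $Z$ has full support and the first jump time is positive \cite[Theorem 5.10]{ADMU}. Variants for a class of pure jump noises and for Brownian motion are indicated in \cite[Remark 5.11]{ADMU}. The converse thus leaves out, for instance, noises containing both the time and a jump component, and L\'evy noises of infinite activity.

The second \cite[Theorem 5.22]{ADMU} gives a local triangular form. It requires a solvable, finite dimensional algebra of symmetries whose generators are pointwise independent (\emph{regular}), and a finite dimensional gauge group. Its proof uses the identity $\D_V=0$. We know of no later improvement of either result.

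\medskip
In this paper we remove these hypotheses. Our first result (Theorem \ref{main}) is that, for \emph{every} semimartingale $Z$, the transformation $V$ is a symmetry if and only if $\D_V$ belongs to an ideal of functions, which we describe by pointwise linear conditions. If solutions may start at any time, or if $Z$ has stationary increments, these conditions are
$$\D_V(x,z)=0\quad(z\in J),\qquad \ell\,\D_V(x,\cdot)=0\quad(\ell\in\mathfrak e).$$
The closed set $J\subset N$ and the finite dimensional space $\mathfrak e$ of differential operators at $1_N$ are read off from the characteristics of $Z$. If solutions start only at time $0$, as in \cite{ADMU}, then $J$ and $\mathfrak e$ must be replaced by sets depending on $x$ and $\Psi$, and we show that this cannot be avoided. The delicate implication is sufficiency, because $\D_V$ is then controlled only on a set which is not known in advance to be invariant under the flow of $V$.

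Our second result (Theorem \ref{reduction}) is a reduction theorem for an arbitrary Lie algebra of symmetries, valid near every point of an open dense set. The number of quadratures is the drop of rank along the derived series. Infinite dimensional gauge groups are allowed, which addresses the question in \cite[Remark 5.20]{ADMU}. Finally, Theorem \ref{structures} gives a necessary and sufficient condition for a triangular form, for arbitrary starting times and small jumps.

The calculus we use goes back to \'Emery \cite{Emery} and Cohen \cite{Cohen}, and is developed in \cite{ADMU2,CR}. The corrected drift in \eqref{ell} is familiar from support theorems for jump processes \cite{Simon}. Coordinates built from products of flows were used for SDEs in \cite{DMU2}, and we evaluate symmetries at a point dependent parameter as in the method of moving frames. Solvable structures come from the deterministic theory \cite{BH,HA,CM}.

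The paper is organized as follows. Section \ref{s2} fixes the setting, and Section \ref{s3} describes the integrands whose integral along solutions vanishes. The determining equations are proved in Section \ref{s4} and the reduction results in Section \ref{s5}. Section \ref{s6} contains examples and counterexamples.

\section{Geometrical SDEs and stochastic transformations}\label{s2}

\subsection{Geometrical SDEs with jumps}

Let $M\subset\R^m$ be open and let $N$ be a matrix Lie group of dimension $n\ge1$. Let $Z$ be a semimartingale on $N$ with $Z_0=1_N$, under the usual conditions, and put $\Delta Z_t=Z_tZ_{t-}^{-1}$. A \emph{geometrical SDE} is a smooth map $\Psi:M\times N\to M$ with $\Psi(x,1_N)=x$. Repeated indices are summed.

Fix a smooth compactly supported $h:N\to\R^n$ which vanishes at $1_N$ and is a chart near $1_N$. We write $\partial_\alpha f$ and $\partial_{\alpha\beta}f$ for derivatives at $1_N$ in this chart. Let $S$ be the solution, starting from $0$, of the geometrical SDE $(s,z)\mapsto s+h(z)$ in the sense of \cite[Definition 2.3]{ADMU}, so that $\Delta S=h(\Delta Z)$. Consider $G_t(z)=G(\xi_t,z)$, where $\xi$ is predictable and locally bounded, and $G$ is Borel, smooth near $\{z=1_N\}$ and zero on that set. We put
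\begin{equation}\label{integral}
\int G(dZ)=\int\partial_\alpha G_t\,dS^\alpha_t+\frac12\int\partial_{\alpha\beta}G_t\,d[S^\alpha,S^\beta]^c_t+\sum_t\big\{G_t(\Delta Z_t)-\partial_\alpha G_t\,h^\alpha(\Delta Z_t)\big\}.
\end{equation}
In this notation $X$ solves $\Psi$ when $X=X_0+\int(\Psi(X_-,dZ)-X_-)$. There is a unique solution $X^x$ starting from $x$, defined until it leaves all compact subsets of $M$ \cite[Theorem 2]{Cohen}. We use the following rules (see \cite[Sections 2--4]{ADMU} and \cite{CR}).
\begin{itemize}
\item[(R1)] The jump of $\int G(dZ)$ at time $t$ is $G_t(\Delta Z_t)$. If $Q$ is like $G$ but need not vanish at $1_N$, then
$$\int (QG)(dZ)=\int Q(1_N)\,d\!\int G(dZ)+\Big[\int(Q-Q(1_N))(dZ),\int G(dZ)\Big].$$
\item[(R2)] If $X$ solves $\Psi$ and $f$ is smooth, then $f(X)=f(X_0)+\int(f\circ\Psi-f)(X_-,dZ)$.
\item[(R3)] If $d\bar Z=\Lambda_t(dZ)$, that is, $\bar Z$ solves the SDE $(\bar z,z)\mapsto\Lambda_t(z)\bar z$ with $\bar Z_0=1_N$, then $\int G(d\bar Z)=\int (G\circ\Lambda)(dZ)$. Moreover \eqref{integral} commutes with continuous time changes.
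\end{itemize}

For an open set $U\subset M$ choose relatively compact open sets $U_j\uparrow U$ with $\overline U_j\subset U_{j+1}$. For $x\in U$, let $\zeta_j$ be the exit time of $X^x$ from $U_j$, and put
$$\zeta=\lim_j\zeta_j,\qquad I^x_U=\bigcup_j\,]\!]0,\zeta_j]\!],\qquad W_U=\{(x,z)\in U\times N:\Psi(x,z)\in U\}.$$
``Until the exit from $U$'' means on $[0,\zeta)$. Functions on $W_U$ are extended by zero.

\subsection{Stochastic transformations}

As in \cite{ADMU}, let $\Xi$ and $\Gamma$ be commuting smooth actions on $N$ of a Lie group $\mathcal G$ and of $(0,\infty)$, both fixing $1_N$. We suppose that they are a gauge symmetry and a time symmetry of $Z$. This means that the law of $Z$ is unchanged when $dZ$ is replaced by $\Xi_{g_t}(dZ)$, and also when it is replaced by $\Gamma_{r_t}(dZ)$ and $\int_0^tr_sds$ is taken as the new time. Here $g$ and $r$ are any predictable locally bounded processes. Either symmetry may be absent, in which case the corresponding components below are omitted. Hence this is no restriction on $Z$.

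A \emph{stochastic transformation} on $U$ is a triple $T=(\Phi,B,\eta)$, where $\Phi$ is a diffeomorphism of $U$ onto an open subset of $\R^m$, and $B:U\to\mathcal G$ and $\eta:U\to(0,\infty)$ are smooth. We write
$$\Lambda(x)=\Xi_{B(x)}\Gamma_{\eta(x)},\qquad \hat T(x,z)=(\Phi(x),\Lambda(x)z).$$
Composition of transformations corresponds to composition of the maps $\hat T$. The pair $P_T(X,Z)$ is $(\Phi(X),\bar Z)$, where $d\bar Z=\Lambda(X_-)(dZ)$, read in the time $\int_0^t\eta(X_s)ds$.

An \emph{infinitesimal stochastic transformation} $V=(Y,C,\tau)$ consists of a vector field $Y$ on $M$ and smooth maps $C:M\to\operatorname{Lie}(\mathcal G)$ and $\tau:M\to\R$. It generates transformations $T_a=(\Phi_a,B_a,\eta_a)$, defined on the domain $M_a$ of the flow $\Phi_a$ of $Y$. The maps $\hat T_a$ form the flow of $\hat V=Y+C^kK_k+\tau H$, and $V\mapsto\hat V$ respects Lie brackets. Formula \eqref{DV} reads $\D_V=Y\circ\Psi-\hat V\Psi$.

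\begin{lemma}\label{noise}
Let $T$ be a stochastic transformation on $U$ and let $x\in U$. Put $\Lambda_t=\Lambda(X^x_{t-})$ for $t\le\zeta_j$ and $\Lambda_t=\mathrm{id}$ afterwards. The process $d\bar Z=\Lambda_t(dZ)$ is a continuous time change of a process with the law of $Z$.
\end{lemma}
\begin{proof}
Apply first the gauge part of $\Lambda_t$. The resulting noise $\tilde Z$ has the law of $Z$. Up to $\zeta_j$ the process $X^x$ solves the SDE $\Psi(x,\Xi_{B(x)}^{-1}z)$ driven by $\tilde Z$. So the time part of $\Lambda_t$ is predictable for the natural filtration of $\tilde Z$. Time symmetry with respect to the natural filtration is a property of the law, hence it holds for $\tilde Z$.
\end{proof}

\section{The null ideal of a SDE}\label{s3}

\subsection{Definition and pointwise description}

\begin{definition}
The \emph{null ideal} $\I(U)$ is the set of $G\in C^\infty(W_U)$ with $G(\cdot,1_N)=0$ such that, for every $x\in U$, the integral $\int G(X^x_-,dZ)$ vanishes until the exit from $U$. For vector valued $G$, membership is meant componentwise.
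\end{definition}

By (R1) this is an ideal. It depends on $Z$ only through its law, and by (R3) it is unchanged by continuous time changes of $Z$. Lemma \ref{noise} therefore gives the following.

\begin{lemma}\label{transfer}
Let $\bar Z$ be as in Lemma \ref{noise}, let $U'\subset M$ be open and let $G\in\I(U')$. If $\tilde X$ solves $\Psi$ driven by $\bar Z$ and starts from a point of $U'$, then $\int G(\tilde X_-,d\bar Z)$ vanishes until the exit from $U'$.
\end{lemma}

Let $\mu$ be the jump measure of $Z$ and $\nu$ its compensator. As in \cite[II.2.9 and II.2.38]{JS}, there is a predictable increasing process $A$ such that
$$S=\int b\,dA+S^c+h*(\mu-\nu),\qquad [S^\alpha,S^\beta]^c=\int c^{\alpha\beta}dA,\qquad\nu(dt,dz)=F_t(dz)\,dA_t .$$
The measure $F_t$ integrates $|h|^2$ and is finite outside every neighborhood of $1_N$. ``Almost everywhere'' will refer to $\mathbb P(d\omega)dA_t$. Let $\pi_t$ be the orthogonal projection of $\R^n$ onto the subspace $\{p:\int|p\cdot h|\,dF_t<\infty\}$. In the finite dimensional space $\mathfrak t$ spanned by the operators $\partial_\alpha$ and $\partial_{\alpha\beta}$ we define
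\begin{equation}\label{ell}
\ell^0_t=\frac12c_t^{\alpha\beta}\partial_{\alpha\beta}+\Big(b_t-\int\pi_th\,dF_t\Big)^\alpha\partial_\alpha,\qquad \ell^\alpha_t=c_t^{\alpha\beta}\partial_\beta\quad(1\le\alpha\le n).
\end{equation}

\begin{lemma}\label{pathwise}
Let $G\in C^\infty(W_U)$ vanish for $z=1_N$. Let $D$ be a predictable set and $\xi$ a predictable process with values in a compact subset of $U$. Then $\int1_DG(\xi,dZ)\equiv0$ if and only if, almost everywhere on $D$,
\begin{equation}\label{ae}
G(\xi_t,z)=0\ \text{ for $F_t$-a.e. }z,\qquad \ell^\alpha_tG(\xi_t,\cdot)=0\ \text{ for }\alpha=0,\dots,n.
\end{equation}
\end{lemma}
\begin{proof}
Put $G_t=1_D\,G(\xi_t,\cdot)$. The integral has no jumps if and only if $1_{\{G\ne0\}}*\mu=0$. Taking compensators, this is the first condition in \eqref{ae}. Assume it, and put $p_t=(\partial_\alpha G_t)_\alpha$.

For a small neighborhood $O$ of $1_N$, Taylor's formula gives $|p_t\cdot h|\le\mathrm{const}\,(|h|^2+1_{O^c})$ wherever $G_t=0$. Hence $\pi_tp_t=p_t$ almost everywhere, and $|p\cdot h|*\nu$ is finite. So we may write $(p\cdot h)*(\mu-\nu)=(p\cdot h)*\mu-(p\cdot h)*\nu$. The first of these two terms cancels the sum in \eqref{integral}, and we are left with
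$$\int G(dZ)=\int p\cdot dS^c+\int\ell^0_tG_t\,dA_t .$$
This is the sum of a continuous local martingale and a process of finite variation. It vanishes if and only if both terms do, that is, if and only if $c_tp_t=0$ and $\ell_t^0G_t=0$ almost everywhere.
\end{proof}

We now attach two deterministic sets to $(\Psi,Z,U)$.
\begin{itemize}
\item $\mathcal J_U$ is the smallest closed subset of $W_U$ such that, for each $x\in U$ and almost everywhere on $I^x_U$, we have $F_t\{z:(X^x_{t-},z)\in W_U\setminus\mathcal J_U\}=0$.
\item $\mathcal E_U$ is the smallest closed subset of $U\times\mathfrak t$ such that, for each $x\in U$ and almost everywhere on $I^x_U$, it contains $(X^x_{t-},\ell^\alpha_t)$ for $\alpha=0,\dots,n$.
\end{itemize}
They exist because any intersection of closed sets in a second countable space is a countable intersection.

\begin{theorem}\label{pointwise}
A function $G\in C^\infty(W_U)$ with $G(\cdot,1_N)=0$ belongs to $\I(U)$ if and only if
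$$G(x,z)=0\ \text{ for }(x,z)\in\mathcal J_U,\qquad\ell\,G(x,\cdot)=0\ \text{ for }(x,\ell)\in\mathcal E_U .$$
In particular, if for each $x\in U$ there is $G_x\in\I(U)$ with $G(x,\cdot)=G_x(x,\cdot)$, then $G\in\I(U)$.
\end{theorem}
\begin{proof}
If $\zeta\in I^x_U$, then $X^x_\zeta\notin U$, so the integral of $G$, extended by zero, does not jump at $\zeta$. Thus it vanishes on $[0,\zeta)$ if and only if it vanishes on each $[0,\zeta_j]$. By Lemma \ref{pathwise}, $G\in\I(U)$ if and only if, for every $x$,
\begin{equation}\label{aeX}
\text{\eqref{ae} holds with $\xi=X^x_-$ almost everywhere on $I^x_U$.}
\end{equation}
The sets $\{G=0\}$ and $\{(x,\ell):\ell G(x,\cdot)=0\}$ are closed. So \eqref{aeX} holds for every $x$ exactly when they contain $\mathcal J_U$ and $\mathcal E_U$ respectively.
\end{proof}

\subsection{Arbitrary starting times}

Let $J$ be the smallest closed subset of $N$ which carries $F_t$ almost everywhere. Let $\mathfrak e$ be the smallest subspace of $\mathfrak t$ which contains $\ell^0_t,\dots,\ell^n_t$ almost everywhere. These depend on the noise alone. For a L\'evy process with triplet $(b,c,F)$ they are
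$$J=\operatorname{supp}F,\qquad\mathfrak e=\operatorname{span}\{\ell^0,\dots,\ell^n\}.$$
Let $\I_*(U)$ be the set of $G\in C^\infty(W_U)$ with $G(\cdot,1_N)=0$ which vanish on $W_U\cap(U\times J)$ and satisfy $\ell G(x,\cdot)=0$ for all $x\in U$ and $\ell\in\mathfrak e$. Let $\I^s(U)$ be the null ideal for the shifted noise $Z^s_t=Z_{s+t}Z_s^{-1}$.

\begin{theorem}\label{restart}
For every semimartingale $Z$ we have $\bigcap_{s\ge0}\I^s(U)=\I_*(U)$.
\end{theorem}
\begin{proof}
The inclusion $\supset$ follows from Lemma \ref{pathwise}. Let $G$ lie in every $\I^s(U)$. Fix $x\in U$ and a ball $U'$ centered at $x$ with closure in $U$. Let $\rho_s$ be the exit time from $U'$ of the solution started from $x$ at time $s$. We claim that the predictable set $R=\bigcup_s\,]\!]s,\rho_s]\!]$, where $s$ runs over the dyadic rationals, is $\Omega\times(0,\infty)$ up to an evanescent set.

Otherwise the predictable section theorem gives a predictable time $\theta>0$, finite with positive probability, whose graph avoids $R$. Let $\theta_k$ announce $\theta$. Round $\theta_k$ up to a dyadic valued stopping time $s_k$, so finely that $\mathbb P(s_k\ge\theta,\ \theta<\infty)\to0$. Consider the solution started from $x$ at time $s_k$ and stopped at $\rho_{s_k}$. Before $\theta$, its displacement is an integral \eqref{integral} over a subset of $]\!]\theta_k,\theta[\![$, with the state variable in $\overline{U'}$. These intervals decrease to the empty set. By dominated convergence the displacement tends to $0$, locally uniformly in probability. Hence $\mathbb P(\rho_{s_k}<\theta<\infty)\to0$. For large $k$ we then have $s_k<\theta\le\rho_{s_k}$ and $\theta<\infty$ with positive probability, a contradiction.

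Apply the claim and \eqref{aeX} to a sequence of balls shrinking to $x$. For almost every $(\omega,t)$ we find points $x_k\to x$ such that \eqref{ae} holds with $\xi_t=x_k$. Since $W_U$ is open and $G$ is smooth on it, \eqref{ae} holds with $\xi_t=x$. By the minimality of $J$ and $\mathfrak e$, this gives $G\in\I_*(U)$.
\end{proof}

\begin{corollary}\label{homog}
We have $\I(U)=\I_*(U)$ if $Z$ has stationary increments, in continuous or in discrete time. If $\nu$ has support $\R_+\times N$ with positive probability, then $\I(U)=\I_*(U)=\{0\}$.
\end{corollary}
\begin{proof}
In the first case every $Z^s$ has the law of $Z$, up to a deterministic time change when time is discrete. In the second case, suppose that $G$ has no zero on a neighborhood $U'\times O'\subset W_U$ of $(x,z)$. The process $X^x_-$ stays in $U'$ on a random interval $(0,\varepsilon]$, and $\nu((0,\varepsilon]\times O')>0$ with positive probability. So \eqref{aeX} fails.
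\end{proof}

\section{Symmetries and determining equations}\label{s4}

\begin{definition}\label{defsym}
A stochastic transformation $T$ on $U$, with $\Phi(U)\subset M$, is a \emph{symmetry} of $\Psi$ if, for every $x\in U$, the pair $P_T(X^x,Z)$ solves $\Psi$ until the exit of $X^x$ from $U$. An infinitesimal transformation $V$ is a symmetry if every $T_a$ is a symmetry on $M_a$. We speak of a \emph{symmetry from every starting time} if this holds for each of the noises $Z^s$.
\end{definition}

For complete $Y$ this is \cite[Definition 5.6]{ADMU}, and otherwise it is the local version of that definition. Other realizations of the law of $Z$ and random initial values are allowed in \cite{ADMU}. This changes nothing, because the criterion below depends only on the law of $Z$, and solutions and integrals depend continuously in probability on the initial value. Each $Z^s$ has the gauge and time symmetries of $Z$, as one sees by using transformations equal to the identity on $[0,s]$.

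\begin{proposition}\label{finite}
Let $T$ be a stochastic transformation on $U$, and let $\Psi'$ be a geometrical SDE on an open set containing $\Phi(U)$.
\begin{enumerate}
\item $P_T(X^x,Z)$ solves $\Psi'$ until the exit from $U$, for every $x\in U$, if and only if $\Phi\circ\Psi-\Psi'\circ\hat T\in\I(U)$. In particular, $T$ is a symmetry if and only if
$$\D_T:=\Phi\circ\Psi-\Psi\circ\hat T\in\I(U).$$
\item If $T$ is a symmetry and $G\in\I(M)$, then $G\circ\hat T\in\I(U)$. Compositions of symmetries are symmetries.
\end{enumerate}
\end{proposition}
\begin{proof}
By (R3) we may undo the time change. The condition in 1 then reads $\Phi(X)=\Phi(x)+\int(\Psi'\circ\hat T-\Phi)(X_-,dZ)$, and we compare it with (R2).

If $T$ is a symmetry, then $\Phi(X)$ is the solution of $\Psi$ driven by $\bar Z$. Lemma \ref{transfer} gives the first claim in 2. Applied to $G=\D_{T'}$, for a symmetry $T'$ on $U'\supset\Phi(U)$, it shows that $\Phi'(\Phi(X))$ solves $\Psi$ driven by $\Lambda'(\Phi(X_-))(d\bar Z)$. So $T'\circ T$ is a symmetry.
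\end{proof}

\begin{theorem}[Determining equations]\label{main}
Let $Z$ be any semimartingale. An infinitesimal stochastic transformation $V$ is a symmetry of $\Psi$ if and only if $\D_V\in\I(M)$, that is, if and only if
\begin{equation}\label{det1}
\D_V(x,z)=0\ \text{ for }(x,z)\in\mathcal J_M,\qquad\ell\,\D_V(x,\cdot)=0\ \text{ for }(x,\ell)\in\mathcal E_M .
\end{equation}
It is a symmetry from every starting time if and only if, for all $x\in M$,
\begin{equation}\label{det2}
\D_V(x,z)=0\ \text{ for }z\in J,\qquad\ell\,\D_V(x,\cdot)=0\ \text{ for }\ell\in\mathfrak e .
\end{equation}
In the cases of Corollary \ref{homog}, the systems \eqref{det1} and \eqref{det2} are equivalent.
\end{theorem}

The last case of Corollary \ref{homog} gives back \cite[Theorem 5.13]{ADMU}, with no condition on the first jump time. Before the proof we establish a lemma on differentiation.

\begin{lemma}\label{diff}
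Let $G_a\in\I(M_a)$ depend smoothly on $(a,x,z)$, with $G_0=0$. Then $\partial_aG_a|_{a=0}\in\I(M)$.
\end{lemma}
\begin{proof}
Each compact subset of $M$ lies in $M_{1/k}$ for large $k$. Hence $I^x_M$ is the increasing union of the sets $I^x_{M_{1/k}}$, and $M\times N$ is that of the sets $W_{M_{1/k}}$. Write \eqref{aeX} for $kG_{1/k}$ and let $k\to\infty$.
\end{proof}

We shall also use Hadamard's lemma in the following form. For smooth $f$ on $M$ there is a smooth $Q$ on $M\times M$ with $f(p)-f(q)=Q(p,q)(p-q)$. This is clear near the diagonal and off the diagonal, and a partition of unity joins the two.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{pointwise} and \ref{restart} it suffices to prove that $V$ is a symmetry if and only if $\D_V\in\I(M)$. Necessity follows from Proposition \ref{finite} and Lemma \ref{diff}, since $\partial_a\D_{T_a}|_{a=0}=\D_V$.

Assume $\D_V\in\I(M)$. Fix $a_0>0$; negative parameters are treated by considering $-V$. Put $U=M_{a_0}$, fix $x\in U$ and put $X=X^x$. For $0\le a\le a_0$ let $R^a=\int\D_{T_a}(X_-,dZ)$. We must show that $R^{a_0}=0$ until the exit from $U$.

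\smallskip
\emph{Step 1: variation of constants.} On $W_U$ we have
$$\partial_a\D_{T_a}=Y(\Phi_a\circ\Psi)-Y(\Psi\circ\hat T_a)+\D_V\circ\hat T_a=Q_a\D_{T_a}+\D_V\circ\hat T_a,$$
where the matrix $Q_a$ is given by Hadamard's lemma. Since $\D_{T_0}=0$,
\begin{equation}\label{duhamel}
\D_{T_a}=\int_0^aP_{a,b}\cdot(\D_V\circ\hat T_b)\,db,
\end{equation}
where the matrix $P_{a,b}(x,z)$ is smooth in all its arguments.

\smallskip
\emph{Step 2: localization.} We use the M\'etivier--Pellaumail inequality \cite[Section 23]{Met}. It provides an increasing adapted c\`adl\`ag process $\Theta\ge0$ such that
$$\E\sup_{t<\theta}\Big|\int_0^tp\cdot dS\Big|^2\le\E\Big[\Theta_{\theta-}\int_{(0,\theta)}|p|^2d\Theta\Big]$$
for all stopping times $\theta$ and all bounded predictable $p$. Fix $j$ and a compact coordinate ball $O$ around $1_N$ with $\overline U_j\times O\subset W_U$. We add to $\Theta$ the process $\sum_\alpha[S^\alpha,S^\alpha]$ and the number of jumps of $Z$ outside $O$.

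Let $N_k$ be a compact exhaustion of $N$, and put
$$\varrho=\zeta_j\wedge\inf\{t:\Theta_t\ge k\text{ or }\Delta Z_t\notin N_k\}.$$
As $k\to\infty$ and then $j\to\infty$, the intervals $[0,\varrho)$ exhaust $[0,\zeta)$. So it suffices to work on $[0,\varrho)$, where $(X_{t-},\Delta Z_t)$ stays in a compact subset of $W_U$.

For $\theta\le\varrho$ put $\|R\|_\theta^2=\E\sup_{t<\theta}|R_t|^2$. Let $G(y,x,z)$ be smooth on $M\times W_U$ and zero for $z=1_N$. Let $\xi,\xi'$ be predictable, with values in a fixed compact subset of $M$ on a predictable set $D$. Apply the inequality above to the first term of \eqref{integral}, and Taylor's formula and the Cauchy--Schwarz inequality to the other two. This gives
\begin{align}
\Big\|\int1_DG(\xi,X_-,dZ)\Big\|_\theta^2&\le C_*\,\E\int_{(0,\theta)}1_D\,d\Theta,\label{e1}\\
\Big\|\int1_D\big(G(\xi,X_-,dZ)-G(\xi',X_-,dZ)\big)\Big\|_\theta^2&\le C_*\,\E\int_{(0,\theta)}1_D|\xi-\xi'|^2d\Theta.\label{e2}
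\end{align}
Here $C_*$ is at most a constant times the square of the $C^3$ norm of $G$ on a fixed compact set. From now on $C_*$ denotes constants independent of $a,b\in[0,a_0]$.

Put $R^{a,b}=\int\big(P_{a,b}\cdot(\D_V\circ\hat T_b)\big)(X_-,dZ)$. By \eqref{e1}, both $R^a$ and $R^{a,b}$ are continuous in the parameters for $\|\cdot\|_\varrho$, and Riemann sums for \eqref{duhamel} may be integrated term by term. Thus
\begin{equation}\label{e3}
\|R^a\|_\varrho\le\int_0^a\|R^{a,b}\|_\varrho\,db .
\end{equation}

\smallskip
\emph{Step 3: comparison with a true solution.} Put $X^b=\Phi_b(X)$. Let $\bar Z^b$ be the noise of Lemma \ref{noise} for $T_b$, and let $\tilde X^b$ solve $\Psi$ driven by $\bar Z^b$, starting from $\Phi_b(x)$. With $G_b(y,x,z)=\Psi(y,\Lambda_b(x)z)-y$, rules (R2) and (R3) give
$$X^b=\Phi_b(x)+R^b+\int G_b(X^b_-,X_-,dZ),\qquad\tilde X^b=\Phi_b(x)+\int G_b(\tilde X^b_-,X_-,dZ).$$
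Choose $\delta>0$ such that the closed $\delta$-neighborhood of the compact set $\bigcup_{0\le b\le a_0}\Phi_b(\overline U_j)$ lies in $M$. Define
$$\varrho_b=\varrho\wedge\inf\{t:|X^b_t-\tilde X^b_t|\ge\delta\},\qquad\phi_t=\delta^2\wedge\sup_{s\le t\wedge\varrho_b}|X^b_s-\tilde X_s^b|^2\quad(t<\varrho),$$
and $\phi_{0-}=0$. The process $\tilde X^b$ exists up to and including $\varrho_b$. By \eqref{e2} with $D=\,]\!]0,\varrho_b]\!]$,
$$\E\phi_{\theta-}\le2\|R^b\|_\varrho^2+C_*\E\int_{(0,\theta)}\phi_{t-}d\Theta_t\qquad(\theta\le\varrho).$$
Let $\theta_0=0$, and let $\theta_{i+1}$ be the minimum of $\varrho$ and the first time at which $\Theta-\Theta_{\theta_i}\ge1/(2C_*)$. Then $\theta_i=\varrho$ for $i>2C_*k$, and
$$\E\phi_{\theta_{i+1}-}\le2\|R^b\|^2_\varrho+C_*k\,\E\phi_{\theta_i-}+\tfrac12\E\phi_{\theta_{i+1}-}.$$
By induction, and with a new constant,
\begin{equation}\label{e4}
\E\phi_{\varrho-}\le C_*\|R^b\|_\varrho^2 .
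\end{equation}

\smallskip
\emph{Step 4: conclusion.} Put $G_{a,b}(y,x,z)=P_{a,b}(x,z)\D_V(y,\Lambda_b(x)z)$, so that $R^{a,b}=\int G_{a,b}(X^b_-,X_-,dZ)$. Since $\D_V\in\I(M)$, Lemma \ref{transfer} and (R1) give
$$\int1_{]\!]0,\varrho_b]\!]}\,G_{a,b}(\tilde X^b_-,X_-,dZ)=0\qquad\text{on }[0,\varrho).$$
Subtract this from $R^{a,b}$. Use \eqref{e2} on $]\!]0,\varrho_b]\!]$, and use \eqref{e1} after $\varrho_b$, where $\phi_-=\delta^2$. Together with \eqref{e4} this yields
$$\|R^{a,b}\|_\varrho^2\le C_*\E\int_{(0,\varrho)}\phi_{t-}d\Theta_t\le C_*\|R^b\|_\varrho^2 .$$
By \eqref{e3} we get $\|R^a\|_\varrho\le C_*\int_0^a\|R^b\|_\varrho\,db$. Gronwall's lemma gives $R^a=0$ on $[0,\varrho)$ for all $a\le a_0$.
\end{proof}

\begin{corollary}
The infinitesimal symmetries of $\Psi$ form a Lie algebra.
\end{corollary}
\begin{proof}
The equations \eqref{det1} are linear in $V$. If $V$ is a symmetry and $G\in\I(M)$, then $G\circ\hat T_a-G\in\I(M_a)$ by Proposition \ref{finite}. So $\hat VG\in\I(M)$ by Lemma \ref{diff}. Moreover, for smooth $f$,
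$$(Yf)\circ\Psi-\hat V(f\circ\Psi)=(\partial_{x^i}f\circ\Psi)\,\D_V^i\in\I(M).$$
For two symmetries we therefore have $(Y_1Y_2f)\circ\Psi\equiv\hat V_1((Y_2f)\circ\Psi)\equiv\hat V_1\hat V_2(f\circ\Psi)$ modulo $\I(M)$. Exchange the indices, subtract, and take $f=x^i$.
\end{proof}

\section{Reduction and reconstruction}\label{s5}

An SDE $\Psi'$ is \emph{triangular} in the first $r$ coordinates \cite[Definition 5.14]{ADMU} if, for each $i$, the function $\Psi'^i(y,z)-y^i$ is independent of $y^1,\dots,y^{\min(i,r)}$. The last $m-r$ components of a solution then solve a closed equation. The others are recovered one after another as integrals \eqref{integral} of known processes, that is, by quadratures.

\subsection{Arbitrary Lie algebras of symmetries}

Let $\mathfrak h$ be a Lie algebra of symmetries, of finite or infinite dimension. Put $\mathfrak h^{(0)}=\mathfrak h$ and $\mathfrak h^{(q+1)}=[\mathfrak h^{(q)},\mathfrak h^{(q)}]$, and define
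$$\Delta_q(x)=\{Y(x):(Y,C,\tau)\in\mathfrak h^{(q)}\},\qquad r_q(x)=\dim\Delta_q(x).$$
Fix $d\ge0$. We call $x_0$ \emph{generic} if $r_0,\dots,r_d$ are constant near $x_0$. By lower semicontinuity the generic points form an open dense set. For a regular algebra every point is generic.

\begin{theorem}\label{reduction}
Let $Z$ be any semimartingale and let $x_0$ be generic. There are a neighborhood $U$ of $x_0$, a stochastic transformation $T$ on $U$ and a geometrical SDE $\Psi'$ on $\R^m$ with the following properties.
\begin{enumerate}
\item For every $x\in U$, the pair $P_T(X^x,Z)$ solves $\Psi'$ until the exit from $U$.
\item For $i>r_0$, the component $\Psi'^i$ is independent of $y^1,\dots,y^{r_0}$.
\item For $0\le q<d$ and $r_{q+1}<i\le r_q$, the function $\Psi'^i-y^i$ is independent of $y^1,\dots,y^{r_q}$.
\end{enumerate}
Thus $r_0-r_d$ components are obtained by quadratures from a reduced equation of dimension $m-r_0$. If $\mathfrak h$ is solvable and $\mathfrak h^{(d)}=0$, then $\Psi'$ is triangular in the first $r_0$ coordinates.
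\end{theorem}
\begin{proof}
Put $r=r_0$. Choose $V_1,\dots,V_r\in\mathfrak h$ such that, for each $q\le d$, the first $r_q$ of them lie in $\mathfrak h^{(q)}$ and $Y_1,\dots,Y_{r_q}$ is a frame of $\Delta_q$ near $x_0$. Let $T^j_a$ be the flow of $V_j$. Let $\iota$ parametrize an $(m-r)$-dimensional submanifold transverse to $\Delta_0$, with $\iota(0)=x_0$. Define
\begin{equation}\label{kappa}
\hat\kappa(y,z)=\hat T^1_{y^1}\circ\cdots\circ\hat T^r_{y^r}\big(\iota(y^{r+1},\dots,y^m),z\big),
\end{equation}
and let $\kappa(y)$ be its component in $M$. On a small cube around $0$ the map $\kappa$ is a diffeomorphism, and $\hat\kappa=\hat T^{-1}$ for a stochastic transformation $T=(u,B,\eta)$ with $u=\kappa^{-1}$. After shrinking the cube we extend $u$ to a smooth map $M\to\R^m$.

Each $\Delta_q$ is invariant under the flows of $Y_1,\dots,Y_r$, because $\mathfrak h^{(q)}$ is an ideal. For $j,l\le r_q$ and $q<d$, the bracket $[Y_l,Y_j]$ is a section of $\Delta_{q+1}$. So the flow of $Y_l$ preserves $Y_j$ modulo $\Delta_{q+1}$. Now $\partial\kappa/\partial y^j$ is the image of $Y_j$ under the flows of $Y_{j-1},\dots,Y_1$. It follows that $\Delta_q$ is spanned by the first $r_q$ coordinate fields, and that $\partial\kappa/\partial y^j\equiv Y_j$ modulo $\Delta_{q+1}$ for $j\le r_q$.

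Put $k(i)=r_0$ if $i>r_0$, $k(i)=r_q$ if $r_{q+1}<i\le r_q$, and $k(i)=0$ if $i\le r_d$. We have shown that, near $x_0$,
\begin{equation}\label{canon}
Y_j(u^i)=\delta^i_j\qquad\text{for }j\le k(i).
\end{equation}
Let $p_ky=(0,\dots,0,y^{k+1},\dots,y^m)$, and define
\begin{equation}\label{psiprime}
\psi^i(y,z)=u^i\big(\Psi(\hat\kappa(y,z))\big)-y^i,\qquad\Psi'^i(y,z)=y^i+\psi^i(p_{k(i)}y,z).
\end{equation}
Multiplying $\psi$ by a cutoff equal to $1$ near $y=0$, we get an SDE on $\R^m$ with properties 2 and 3.

Let $U=\kappa((-\varepsilon,\varepsilon)^m)$ with $\varepsilon$ small. Fix $i$ and put $k=k(i)$. For $a=(a^1,\dots,a^k,0,\dots,0)$ in the same cube let
$$T^{(a)}=T^k_{-a^k}\circ\cdots\circ T^1_{-a^1},$$
with spatial part $\Phi^{(a)}$. If $\varepsilon$ is small enough, the flow lines involved which start in $U$ stay in the region where \eqref{canon} holds. Hence $u^i\circ\Phi^{(a)}=u^i-a^i$ on $U$. By Proposition \ref{finite}, $T^{(a)}$ is a symmetry on $U$. Since $\I(U)$ is an ideal, Hadamard's lemma for $u^i$ gives
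$$G_a:=u^i\circ\Psi-a^i-u^i\circ\Psi\circ\hat T^{(a)}\in\I(U)\qquad\text{for each fixed }a .$$

Given $x=\kappa(y)\in U$, take $a=y-p_ky$. By \eqref{kappa} we have $\hat T^{(a)}\hat\kappa(y,z)=\hat\kappa(p_ky,z)$. Comparing with \eqref{psiprime} we find
$$(u^i\circ\Psi-\Psi'^i\circ\hat T)(x,\cdot)=G_a(x,\cdot).$$
The last statement of Theorem \ref{pointwise} now gives $u^i\circ\Psi-\Psi'^i\circ\hat T\in\I(U)$. Property 1 follows from Proposition \ref{finite}.
\end{proof}

\begin{remark}
The objects $U$, $T$ and $\Psi'$ do not depend on the noise. So, for symmetries from every starting time, property 1 holds from every starting time.

The result is global when the vector fields $Y$ of a finite dimensional regular algebra $\mathfrak h$ generate a free and proper action of a simply connected solvable group. The group is contractible, so the projection onto the quotient $\Sigma$ has a global section $\iota$. Canonical coordinates of the second kind are global on such a group \cite[Section 3.18]{Var}, so $\kappa:\R^r\times\Sigma\to M$ is a diffeomorphism. The proof applies with $U=M$, using functions on $\Sigma$ in place of $u^{r+1},\dots,u^m$.
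\end{remark}

\begin{remark}
Let $\mathcal G$ be an infinite dimensional group of diffeomorphisms of $N$, and call $B$ smooth when $(x,z)\mapsto\Xi_{B(x)}z$ is smooth. Suppose that the infinitesimal transformations considered generate local flows of stochastic transformations, as Definition \ref{defsym} presupposes. Then Theorems \ref{main} and \ref{reduction} hold with the same proofs, since the gauge part of \eqref{kappa} is a finite product of elements of $\mathcal G$.

If $V_1,\dots,V_r$ span a regular Lie algebra, the fields $\hat V_j$ span an involutive distribution of rank $r$ on $M\times N$. The map $\hat\kappa$ sends the sets where $(y^{r+1},\dots,y^m,z)$ is constant into its leaves. So the fields $\hat T_*\hat V_j$ have no component along $N$, and the same argument on $M\times(0,\infty)$ removes their time component. Hence the $V_j$ become strong transformations, of the form $(Y,0,0)$, under a gauge $B$ with values in $\mathcal G$ itself. This gives a sufficient condition of the kind asked for in \cite[Remark 5.20]{ADMU}. The existence of the local flows is also necessary, since strong transformations have them and conjugation by $T$ preserves them.
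\end{remark}

\subsection{A necessary and sufficient condition}

A triangular SDE need not have a symmetry algebra of the corresponding rank (see Subsection \ref{s63}), so the converse of Theorem \ref{reduction} needs a weaker notion. Let
$$\mathcal N=\{f\in C^\infty(N):f(1_N)=0,\ f|_J=0,\ \ell f=0\text{ for all }\ell\in\mathfrak e\}.$$
By Lemma \ref{pathwise}, $\mathcal N$ is the set of $f$ with $\int f(dZ)\equiv0$. It is therefore a closed ideal, invariant under $\Xi$ and $\Gamma$. Let $\mathcal N_{x_0}$ be the ideal of germs at $(x_0,1_N)$ of smooth functions $G$ with $G(x,\cdot)\in\mathcal N$ for all $x$.

We call $\Psi$ \emph{$r$-triangularizable at $x_0$} if $\Phi\circ\Psi-\Psi'\circ\hat T\in\mathcal N_{x_0}$ for some $T$ defined near $x_0$ and some $\Psi'$ triangular in $r$ coordinates. In this case $P_T$ maps solutions of $\Psi$ to solutions of $\Psi'$, from any starting time, as long as they stay near $x_0$ and the jumps of $Z$ stay near $1_N$. Angular brackets denote the span over germs of smooth functions.

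\begin{theorem}\label{structures}
The SDE $\Psi$ is $r$-triangularizable at $x_0$ if and only if there are infinitesimal stochastic transformations $V_1,\dots,V_r$ near $x_0$ such that $Y_1(x_0),\dots,Y_r(x_0)$ are linearly independent and, for all $j$ and all $l<j$,
$$[Y_l,Y_j]\in\langle Y_1,\dots,Y_{j-1}\rangle,\qquad\D_{V_j}\in(\mathcal N_{x_0})^m+\langle Y_1\circ\Psi,\dots,Y_{j-1}\circ\Psi\rangle .$$
\end{theorem}
\begin{proof}
Given the $V_j$, define $\hat\kappa$, $u$, $\psi$ and $\Psi'$ by \eqref{kappa} and \eqref{psiprime}, now with $k(i)=\min(i,r)$. Then $\Psi'$ is triangular. For $l<j$ the flow of $Y_l$ preserves $\langle Y_1,\dots,Y_{j-1}\rangle$, and it preserves $Y_j$ modulo this distribution. So \eqref{canon} holds as before. For $j\le k(i)$ we obtain
$$G^i_j:=\hat V_j(u^i\circ\Psi)-\delta^i_j=-(du^i\circ\Psi)\,\D_{V_j}\in\mathcal N_{x_0}.$$
Let $e_j$ be the $j$-th basis vector. On the segment from $p_jy$ to $p_{j-1}y$ we have $\partial\hat\kappa/\partial y^j=\hat V_j\circ\hat\kappa$. Hence, for $(y,z)$ near $(0,1_N)$,
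$$\psi^i(y,z)-\psi^i(p_{k(i)}y,z)=\sum_{j\le k(i)}\int_0^{y^j}G^i_j\big(\hat\kappa(p_jy+be_j,z)\big)\,db .$$
The right hand side, as a function of $z$, lies in $\mathcal N$, which is closed and invariant. Thus $u\circ\Psi-\Psi'\circ\hat T\in\mathcal N_{x_0}$.

Conversely, suppose that $G=\Phi\circ\Psi-\Psi'\circ\hat T\in\mathcal N_{x_0}$, and let $V_j$ be the pull-back of $(\partial_{y^j},0,0)$ by $T$. The $Y_j$ are independent and commute. Since $\mathcal N$ is closed and invariant, $\hat V_jG=(\partial_{y^j}(G\circ\hat T^{-1}))\circ\hat T\in\mathcal N_{x_0}$. Moreover
$$(d\Phi\circ\Psi)\,\D_{V_j}=(e_j-\partial_{y^j}\Psi')\circ\hat T-\hat V_jG .$$
By triangularity $e_j-\partial_{y^j}\Psi'$ is a combination of $e_1,\dots,e_{j-1}$. Multiplying by $(d\Phi\circ\Psi)^{-1}$ gives the condition on $\D_{V_j}$.
\end{proof}

\section{Examples}\label{s6}

\subsection{Jump diffusions}

Let $Z=(t,W,L)$, where $W$ is a Brownian motion and $L$ is an independent pure jump L\'evy process with L\'evy measure $F$, either symmetric or compound Poisson. Consider
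$$\Psi(x,z^0,z,w)=x+\mu(x)z^0+\sigma_\alpha(x)z^\alpha+\gamma(x,w),\qquad\gamma(x,0)=0 .$$
Suppose that $V$ rotates $W$ by $C(x)$, rescales $(t,W)$ in the usual way, and acts on $w$ through a vector field $k_x$. Here $J=\{(0,0)\}\times\operatorname{supp}F$, and $\mathfrak e$ is spanned by $\partial_{z^0}+\frac12\sum_\alpha\partial^2_{z^\alpha}$ and the $\partial_{z^\alpha}$. Put $\mathcal L=\mu^i\partial_{x^i}+\frac12\sigma^i_\alpha\sigma^j_\alpha\partial_{x^ix^j}$. By Theorem \ref{main}, $V$ is a symmetry if and only if
\begin{gather*}
\mathcal L(Y)-Y(\mu)=\tau\mu,\qquad\sigma_\alpha(Y)-Y(\sigma_\alpha)=\sigma_\beta C^\beta_\alpha+\tfrac12\tau\sigma_\alpha,\\
Y(x+\gamma(x,w))-Y(x)-Y^j(x)\partial_{x^j}\gamma(x,w)=k_x(\gamma)(x,w)\qquad(w\in\operatorname{supp}F).
\end{gather*}
The first line is the Brownian system of \cite{DMU1}. By contrast, when $\sigma$ has rank $m$, the identity $\D_V=0$ forces all second derivatives of $Y$ to vanish.

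\subsection{Sharpness of the determining equations}

From now on we use no gauge transformations and no time changes.

For symmetries from every starting time, the identity $\D_V=0$ is necessary for all SDEs exactly when $J=N$. Indeed, if $J\ne N$, take a nonzero $f\in\mathcal N$ and $\Psi(x,z)=x+xf(z)$ on $\R$. All solutions are constant, so $\partial_x$ is a symmetry, but $\D_V=-f$.

Nor can the identity be restored by choosing another map $\Psi$ with the same solutions. Let $Z$ be a Poisson process and let $\Psi(x,1)=x+1$. Then $J=\{1\}$ and $\mathfrak e=0$, so $Y=\sin(2\pi x)\partial_x$ is a symmetry. If $\D_V(0,\cdot)$ vanished identically, we would have $\sin(2\pi\Psi(0,z))=0$ for all $z$. This is impossible, since $\Psi(0,\cdot)$ passes continuously from $0$ to $1$.

Finally, the dependence on $\Psi$ of the sets in \eqref{det1} is unavoidable. Let $Z$ be the deterministic real process with a jump of size $1$ at time $1$ and a jump of size $2$ at time $2$. Take
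$$Y=x\partial_x,\qquad\Psi_\lambda(x,z)=x-\lambda xz+x^2z(z-1).$$
Then $\D_V=-x^2z(z-1)$ for every $\lambda$. For $\lambda=1$ the successive values of the solution are $x,0,0$, and $Y$ is a symmetry. For $\lambda=0$ they are $x,x,x+2x^2$, and it is not. So no criterion involving only $\D_V$ and $Z$ can characterize symmetries for solutions started at time $0$.

\subsection{Scope and sharpness of the reduction theorem}\label{s63}

Let $Z$ be a L\'evy process with $J=N$, so that all null ideals are zero. Differentiating $\D_V=0$ at $z=1_N$ shows that every symmetry commutes with the vector fields $\sigma_\alpha=\partial_\alpha\Psi$.

\smallskip
\emph{Regular subalgebras do not suffice.} On $M=\R^3\times(0,1)$ let
$$\Psi(x,z)=\big(x^1+e^{x^3}z^1,\ x^2+e^{x^3x^4}z^2,\ x^3+z^3,\ x^4\big).$$
The vector fields
$$f_1(x^4)\partial_{x^1}+f_2(x^4)\partial_{x^2}+f_3(x^4)\big(\partial_{x^3}+x^1\partial_{x^1}+x^4x^2\partial_{x^2}\big)$$
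form a solvable algebra of symmetries with $r_0=3$, $r_1=2$ and $r_2=0$. Theorem \ref{reduction} gives three quadratures, in whatever coordinates the equation is presented.

There are no other symmetries, even locally. Indeed $[\sigma_3,\sigma_2]=x^4\sigma_2$ forces $Y(x^4)=0$, and on each level set of $x^4$ a field commuting with the frame $\sigma_1,\sigma_2,\sigma_3$ is determined by its value at one point. A regular three dimensional algebra of symmetries would thus be isomorphic, by restriction to $\{x^4=\lambda\}$, to $\R\ltimes_{\operatorname{diag}(1,\lambda)}\R^2$ for all $\lambda$ in an interval. These algebras are pairwise non-isomorphic for $\lambda\in(0,1)$. Hence \cite[Theorem 5.22]{ADMU} gives at most two quadratures.

\smallskip
\emph{Genericity is needed.} On $\R^3$ let $\Psi(x,z)=(x^1+z^1,\,x^2+z^2,\,x^3e^{x^2z^1})$. The symmetries $\partial_{x^1}$, $\partial_{x^2}+x^1x^3\partial_{x^3}$ and $x^3\partial_{x^3}$ span a nilpotent algebra of rank $2$ at the origin. Suppose that $\Psi$ were $2$-triangularizable there. Then, in suitable coordinates, $\sigma_1$, $\sigma_2$ and $\sigma_3:=[\sigma_2,\sigma_1]=x^3\partial_{x^3}$ would have the form
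$$a_\alpha(y^2,y^3)\partial_{y^1}+b_\alpha(y^3)\partial_{y^2}+c_\alpha(y^3)\partial_{y^3}.$$
The field $\sigma_3$ commutes with $\sigma_1$ and $\sigma_2$. So where $c_3\ne0$, the ratios $c_1/c_3$ and $c_2/c_3$ are locally constant, and then $c_3=c_2c_1'-c_1c_2'=0$. Therefore $c_3\equiv0$, and the linearization of $\sigma_3$ at the origin is nilpotent. This is false, since it has the eigenvalue $1$.

\smallskip
\emph{Solvability is needed for a full triangular form.} Let $M=N=GL(2)$ and $\Psi(x,z)=zx$. Right multiplications give a regular algebra of symmetries of rank $4$. The fields $\sigma_\alpha$ span a copy of $\mathfrak{gl}(2)$, whereas the fields $\sum_ia^i(y^{i+1},\dots,y^4)\partial_{y^i}$ form a solvable Lie algebra. So $\Psi$ is nowhere $4$-triangularizable.

\smallskip
\emph{Symmetry algebras do not account for all triangular forms.} The SDE $\Psi(x,z)=(x^1+e^{(x^2)^2/2}z^1,\,x^2+z^2)$ is triangular in both coordinates. But $[\sigma_2,\sigma_1]=x^2\sigma_1$, so every symmetry satisfies $Y(x^2)=0$, and the symmetry algebra has rank one. This case is covered by Theorem \ref{structures}.

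\end{document}
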